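\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\MW}[1]{\widetilde{\Omega}^{\bullet}_{#1^\dagger}}
\newcommand{\WO}[1]{W\Omega^{\bullet}_{\bar{#1}}}
\newcommand{\WD}[1]{W^\dagger\Omega^{\bullet}_{\bar{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A global proof of the integral comparison]{A global proof of the integral comparison of Monsky--Washnitzer and overconvergent de~Rham--Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Veronika Ertl and Johannes Sprang: the integral Monsky--Washnitzer cohomology of a smooth affine variety over a perfect field of characteristic $p$ is functorial, and it is canonically isomorphic to overconvergent de~Rham--Witt cohomology in every degree. The proof works with one embedding into affine space. It uses neither sheaves nor any previously known case of the comparison.

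\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve \'el\'ementaire d'un th\'eor\`eme de Veronika Ertl et Johannes Sprang~: la cohomologie de Monsky--Washnitzer enti\`ere d'une vari\'et\'e affine lisse sur un corps parfait de caract\'eristique $p$ est fonctorielle et s'identifie canoniquement, en tout degr\'e, \`a la cohomologie de de~Rham--Witt surconvergente. La preuve n'utilise ni faisceaux ni aucun cas d\'ej\`a connu de la comparaison.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>0$ and $W=W(k)$ is its ring of Witt vectors. The letters $\bar A$ and $\bar B$ stand for smooth $k$-algebras of finite type. Apart from Frobenius maps, ring homomorphisms are $W$-linear.

Two complexes are attached to $\bar A$. For the first, one chooses a smooth lift $A$ over $W$ \cite{elkik} and forms its weak completion $A^\dagger$ \cite{mw}. Up to isomorphism $A^\dagger$ is the only weak formalisation of $\bar A$, and every homomorphism $\bar A\to\bar B$ lifts to a homomorphism $A^\dagger\to B^\dagger$ \cite[Thm.~2.4.4]{vdp}. The continuous de~Rham complex $\MW A$ over $W$ defines the integral Monsky--Washnitzer groups
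$$H^i_{\mathrm{MW}}(\bar A/W)=H^i(\MW A).$$
The second is the overconvergent de~Rham--Witt complex $\WD A\subset\WO A$ of Christopher Davis, Andreas Langer and Thomas Zink \cite{dlz}. It is a differential graded algebra, functorial in $\bar A$, whose degree zero part is the ring $W^\dagger(\bar A)$ of overconvergent Witt vectors.

Call a homomorphism $t\colon A^\dagger\to W^\dagger(\bar A)$ a \emph{Witt lift} if it commutes with the projections to $\bar A$. It induces a map $t\colon\MW A\to\WD A$. The usual examples are the maps $t_f$ attached to Frobenius lifts $f$ of $A^\dagger$ \cite[Prop.~3.2]{dlz}. The first comparison results were \cite[Cor.~3.25]{dlz} and its refinement by Christopher Davis and David Zureick-Brown \cite[Thm.~1.1]{dzb}.

\begin{thm*}[Davis--Langer--Zink, Davis--Zureick-Brown]
\leavevmode
\begin{enumerate}
\item The two complexes have the same rational cohomology, and $t_f$ is a quasi-isomorphism if $\dim\bar A<p$.
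\item In any dimension, $H^i(t_f)$ is bijective for $i<p$.
\end{enumerate}
\end{thm*}

Veronika Ertl and Johannes Sprang \cite{es} removed the bound on $i$ and added functoriality. Their proof reduces by a homotopy argument to the integral comparison for special affines \cite[Thm.~3.19]{dlz}. Besides that theorem, it needs Kedlaya's \'etale covers \cite{kedlaya}, the sheaf property and acyclicity of the terms of both complexes \cite{meredith,dlz}, a \v Cech spectral sequence, and Arabia's lifting theorem \cite{arabia}. The later structure theorem of Rub\'en Mu\~noz-Bertrand \cite{mb2} describes $\WD A$ much more precisely, but it is local as well.

We show here that none of these results is needed, nor the rational comparison, nor a Frobenius lift on $A^\dagger$. Beyond the construction and formal properties of the two complexes, we use two classical facts: the inverse Cartier operator is surjective, and $\WO A$ has no $p$-torsion. The idea is to choose monomial forms which span a complement to the closed forms of $\bar A$. Modulo exact forms, every overconvergent Witt differential is then a Monsky--Washnitzer form plus a series of iterated Verschiebungen of these monomials, and for a closed differential the series vanishes. Overconvergence survives because each use of the Cartier isomorphism divides weights by $p$, up to a constant.

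The first section contains a convergence criterion. In the second we show that homomorphisms $A^\dagger\to W^\dagger(\bar B)$ which agree modulo Verschiebung are homotopic. In the third we carry out the idea above. Together they prove the theorem of Ertl and Sprang in the following form.

\begin{thm*}
Let $i\ge0$.
\begin{enumerate}
\item All lifts $A^\dagger\to B^\dagger$ of a homomorphism $\bar A\to\bar B$ induce the same map $H^i(\MW A)\to H^i(\MW B)$. Thus $H^i_{\mathrm{MW}}(\bar A/W)$ is independent of $A^\dagger$ up to canonical isomorphism, and functorial in $\bar A$.
\item Witt lifts exist, and all of them induce the same map
$$H^i_{\mathrm{MW}}(\bar A/W)\longrightarrow H^i(\WD A).$$
It is an isomorphism and is functorial in $\bar A$.
\end{enumerate}
\end{thm*}

\subsection*{Credits}
The splitting into an integral and an acyclic fractional part goes back to Deligne and Illusie \cite[I.2]{illusie} for polynomial rings. Its local overconvergent versions in \cite{dlz} and \cite{mb2} are the work closest to Section~3. That Cartier operators contract degrees is a familiar device; see \cite{anderson}. Lemma~\ref{lem:small} is a crude substitute for the product estimates of \cite{mb1}, and Lemma~\ref{lem:conv} is an analogue for forms of the weak completeness of $W^\dagger(\bar A)$ \cite[Prop.~2.28]{dlz2}. Section~2 follows the plan of \cite[Rem.~(3), p.~205]{mw}, \cite[Prop.~3.27]{dlz} and \cite[Prop.~1]{es}, namely to interpolate and then integrate. We interpolate by Newton's method and integrate one variable at a time, as in the crystalline Poincar\'e lemma \cite[\S6]{bo}.

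\section{A convergence criterion}

We begin with what we need to know about the two complexes. Write $A=P/(g_1,\dots,g_s)$ with $P=W[x_1,\dots,x_N]$, and put $\bar P=P/pP$. Grade $\Omega=\Omega^\bullet_{P/W}$ by giving $x_i$ and $dx_i$ the \emph{weight} $1$, and let $\Omega_{\le w}$ be the span of the monomials of weight at most $w$. The word \emph{degree} is reserved for the degree of a form, and $\bar a$ denotes the image of a form $a$ in $\Omega^\bullet_{\bar A/k}$. The complex $\MW A=A^\dagger\otimes_A\Omega^\bullet_{A/W}$ consists of those elements of the $p$-adic completion of $\Omega^\bullet_{A/W}$ which can be written as
\begin{equation}\label{eq:mw}
\sum_{n\ge0}p^na_n,\qquad a_n\in\Omega_{\le c(n+1)},
\end{equation}
for some $c$. Modulo any power of $p$ it agrees with $\Omega^\bullet_{A/W}$.

The following facts are in \cite[Ch.~I, \S\S1--3]{illusie}. The differential graded algebra $\WO A$ is separated and complete for a filtration by differential ideals $\Fil^n$, and $\WO A/\Fil^1=\Omega^\bullet_{\bar A/k}$. Convergence in $\WO A$ always refers to this filtration. The operators $F$ and $V$ are continuous and satisfy
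$$FV=VF=p,\qquad FdV=d,\qquad Vd=p\,dV.$$
Both $p$ and $V$ map $\Fil^n$ into $\Fil^{n+1}$, and the images of $V^n$ and $dV^n$ span $\Fil^n/\Fil^{n+1}$. In degree zero, $\Fil^n=V^nW(\bar A)$ and $\Fil^n\cdot\Fil^{n'}\subset\Fil^{n+n'}$. Since $\bar A$ is smooth, $\WO A$ has no $p$-torsion.

The complex $\WO P$ vanishes above degree $N$, and each of its elements is uniquely a convergent sum of components of weights $w\in\mathbb N[1/p]$; see \cite[I.2]{illusie} and \cite[\S2]{lz}. The ideals $\Fil^n$ are homogeneous and $[x_i]$ has weight $1$. Weights add in products, are preserved by $d$, and are divided by $p$ under $V$. We put
$$E(n,w)=\text{image in $\WO A$ of }\{\omega\in\Fil^n\WO P:\text{ all weights of $\omega$ are}\le w\}.$$
These are subcomplexes, with $pE(n,w)\subset E(n+1,w)$ and $VE(n,w)\subset E(n+1,w/p)$. By $\sum_nE(n,w_n)$ we mean the group of all series $\sum_n\omega_n$ with $\omega_n\in E(n,w_n)$. In this notation \cite[Def.~1.1]{dlz} reads
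\begin{equation}\label{eq:def}
\WD A=\bigcup_{c>0}\ \sum_{n\ge0}E\bigl(n,c(n+1)\bigr).
\end{equation}
Indeed, $\WD A$ is defined there as the image of $\WD P$. An element of $\WO P$ is overconvergent if, for some $\varepsilon>0$, the numbers $n-\varepsilon w$ are bounded below, where $n$ and $w$ are the filtration level and the weight of a basic Witt differential in its expansion. Grouping these by $n$ gives \eqref{eq:def}. Teichm\"uller representatives are overconvergent.

Let $\tau$ be the map of differential graded algebras from $\Omega$ to $\WO P$, or on to $\WO A$, with $\tau(x_i)=[x_i]$. Modulo $\Fil^{n+1}$, an element of $\Fil^n\WO P$ has the form $V^n\tau(a)+dV^n\tau(b)$. Discarding components of large weight, we get
\begin{equation}\label{eq:gr}
E(n,w)\subset V^n\tau(\Omega_{\le p^nw})+dE(n,w)+E(n+1,w).
\end{equation}
Finally, let $J$ be the kernel of $\WD A\to\Omega^\bullet_{\bar A/k}$.

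\begin{lem}\label{lem:small}
The degree zero part of $J$ is $VW^\dagger(\bar A)$. For every finite set $S\subset J$ there is a constant $c$ such that, for all $m$, any product of $m$ elements of $S$ lies in $\sum_{n\ge m/(N+1)}E(n,cn)$.
\end{lem}

\begin{proof}
Lift $\omega\in J$ to $\WD P$. The image of the lift in $\Omega^\bullet_{\bar P/k}$ lies in the ideal generated by the $g_j$ and $dg_j$. As $[g_j]$ and $d[g_j]$ vanish in $\WO A$, we can subtract a sum $\sum_j([g_j]\tau(a_j)+d[g_j]\,\tau(b_j))$ to obtain an overconvergent lift in $\Fil^1$. Hence $\omega\in\sum_{n\ge1}E(n,c_0n)$ for some $c_0$. The first claim follows, since $E(n,w)=VE(n-1,pw)$ in degree zero.

Take one $c_0$ for all of $S$, and consider a non-zero product of forms $\omega_i\in E(n_i,c_0n_i)$ of pure degree, where $n_1,\dots,n_m\ge1$. At most $N$ of them have positive degree, and the filtration levels of the others add up. As the $\Fil^n$ are ideals, the product has level at least $n=\lceil\sum n_i/(N+1)\rceil$. It therefore lies in $E(n,(N+1)c_0n)$. Only finitely many tuples $(n_i)$ give the same $n$, so $c=(N+1)c_0$ will do.
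\end{proof}

\begin{lem}\label{lem:conv}
Let $U\subset\WD A$ and $S\subset J$ be finite sets of forms of pure degree, and let $c>0$. For $m\ge0$ let $\omega_m$ be a $W$-linear combination of products made of at most $c(m+1)$ factors from $U$ and at least $m/c$ factors from $S$. Then $\sum_m\omega_m$ converges to an element of $\WD A$.
\end{lem}

\begin{proof}
Each element of $U$ is a sum $\tau(a)+v$ with $v\in J$. After adding these $v$ to $S$ and multiplying out, we may assume that $U\subset E(0,c_1)$. Lemma~\ref{lem:small} then gives a constant $c_2$ with
$$\omega_m\in\sum_{n\ge m/(c(N+1))}E\bigl(n,\,c_1c(m+1)+c_2n\bigr).$$
Only the indices $m\le c(N+1)n$ contribute to a given $n$, so \eqref{eq:def} applies.
\end{proof}

For example, a homomorphism $\psi\colon A\to W^\dagger(\bar B)$ induces a map $\Omega^\bullet_{A/W}\to\WO B$, which extends uniquely to the $p$-adic completion. By \eqref{eq:mw} and Lemma~\ref{lem:conv} for $\bar B$, with $U=\{\psi x_i,d\psi x_i\}$ and $S=\{p\}$, the extension sends $\MW A$ into $\WD B$. In particular, homomorphisms to $W^\dagger(\bar B)$ from $A$ and from $A^\dagger$ are the same thing.

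\section{A homotopy modulo Verschiebung}

To interpolate between two homomorphisms we use Newton's method, keeping track of weights. We abbreviate $x=(x_1,\dots,x_N)$ and $g=(g_1,\dots,g_s)$, and take new variables $y=(y_1,\dots,y_s)$.

\begin{lem}\label{lem:newton}
There are $c>0$ and $\rho\in P[[y]]^N$ with $\rho(x,0)=x$ and the following properties.
\begin{enumerate}
\item If the $y_j$ are given the weight $-c$, then all monomials of $\rho$ have weight $\le1$.
\item Let $D$ be a $W$-algebra which is separated and complete for a filtration by ideals $D_n$ with $(D_1)^n\subset D_n$. If $u\in D^N$ satisfies $g(u)\equiv0\bmod D_1$, then $\rho(u,g(u))$ is a zero of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ is smooth, $P/(g)^2\to A$ has a section $x\mapsto x+G(x)g(x)$, where $G$ is a matrix over $P$. Thus $g(x+G(x)g(x))=Q(x,g(x))$ for a vector $Q(x,y)$ of quadratic forms in $y$ over $P$. In other words, the map
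$$(x,y)\longmapsto\bigl(x+G(x)y,\ Q(x,y)\bigr)$$
preserves the graph $y=g(x)$. Let $(x^{(r)},y^{(r)})$ be its $r$-th iterate, and let $c$ bound the weights of the coefficients of $G$ and $Q$. By induction, $x^{(r)}$ has weights $\le1$, while $y^{(r)}$ has weights $\le-c$ and vanishes modulo $(y)^{2^r}$. Hence $\rho=\lim x^{(r)}$ exists and satisfies (a). For (b), note that $g(x^{(r)}(u,g(u)))=y^{(r)}(u,g(u))$ tends to zero.
\end{proof}

Taking $D=W(\bar A)$ and $u=[x]$, we get a homomorphism $A\to W(\bar A)$ over $\bar A$. It has values in $W^\dagger(\bar A)$ by Lemma~\ref{lem:conv} with $U=\{[x_i]\}$ and $S=\{\tau(g_j)\}$. So Witt lifts exist.

\begin{prop}\label{prop:homotopy}
If $\psi_1,\psi_2\colon A^\dagger\to W^\dagger(\bar B)$ induce the same homomorphism to $\bar B$, then the maps $\psi_1,\psi_2\colon\MW A\to\WD B$ are chain homotopic.
\end{prop}

\begin{proof}
Here $J$ and the lemmas of Section~1 refer to $\bar B$. Put $v_j=\psi_2x_j-\psi_1x_j\in J$ and take variables $T=(T_1,\dots,T_N)$. Let
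$$\ev_0,\ \ev_v\colon\Omega^\bullet_{A[T]/W}\to\WD B$$
be the maps of differential graded algebras which extend $\psi_1$ by $T\mapsto0$ and by $T\mapsto v$.

We first join $\ev_0$ to $\ev_v$. By Lemma~\ref{lem:small} we have $v_j=V(b_j)$ with $b_j$ overconvergent. Hence $v_j^p=pv_j'$ with $v_j'=p^{p-2}V(b_j^p)\in J$. An integer $l\ge1$ of $p$-adic valuation $r$ satisfies $pr\le l$, so
$$v_j^l/l=(p^r/l)\,(v'_j)^r\,v_j^{l-pr}$$
is a unit times a product of at least $l/p$ factors $v_j$ or $v'_j$. Its differential is $v_j^{l-1}dv_j$, as there is no $p$-torsion. Every form on $A[T]$ is uniquely a sum of a form on $A$ and of terms $T_j^l\mu'+T_j^{l-1}dT_j\,\mu$, indexed by $j$ and $l\ge1$, where $\mu$ and $\mu'$ are forms on $A[T_{j+1},\dots,T_N]$. Let $h$ vanish on $\Omega^\bullet_{A/W}$ and put
$$h\bigl(T_j^l\mu'+T_j^{l-1}dT_j\,\mu\bigr)=(v_j^l/l)\,\ev_v(\mu).$$
The differential of such a term is $T_j^ld\mu'+T_j^{l-1}dT_j\,(l\mu'-d\mu)$. It follows that $dh+hd=\ev_v-\ev_0$.

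Next, Lemma~\ref{lem:newton} with $D=A[[T]]$ and $u=x+T$ gives a homomorphism
$$\theta\colon A\to A[[T]],\qquad x\mapsto\rho\bigl(x+T,\ g(x+T)-g(x)\bigr).$$
Extend it to forms and write $\theta=\sum_m\theta_m$, where $\theta_m$ collects the monomials with exactly $m$ factors $T_j$ or $dT_j$. Each $\theta_m\colon\Omega^\bullet_{A/W}\to\Omega^\bullet_{A[T]/W}$ is a chain map. The sums $\sum_m\ev_0\theta_m$ and $\sum_m\ev_v\theta_m$ converge by Lemma~\ref{lem:small}. They are maps of differential graded algebras sending $x$ to $\rho(\psi_1x,0)$ and $\rho(\psi_2x,0)$, so they equal $\psi_1$ and $\psi_2$. Consequently
$$H=\sum_m h\theta_m\qquad\text{satisfies}\qquad dH+Hd=\psi_2-\psi_1,$$
provided that it converges. We must check this, and also that its continuous extension sends $\MW A$ into $\WD B$.

Give $T_j$ and $dT_j$ a negative weight $-c'$ such that $g(x+T)-g(x)\in P[T]^s$ has weights $\le-c$. The series defining $\theta(x)$ then has weights $\le1$. So for $a\in\Omega_{\le w}$ the form $\theta_m(a)$ is a combination of monomials with at most $w+c'm$ factors $x_i$ or $dx_i$. Now let $\sum p^na_n$ be as in \eqref{eq:mw}. Then $p^nh\theta_m(a_n)$ is a combination of products of $O(n+m+1)$ factors from $U=\{\psi_1x_i,d\psi_1x_i\}$ and at least $(n+m)/p$ factors from $S=\{p,v_j,v_j',dv_j\}$. We group the terms by $n+m$ and conclude by Lemma~\ref{lem:conv}.
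\end{proof}

\begin{rem}
A statement for maps congruent modulo $p$, as in \cite[Prop.~1]{es}, would not suffice for us. For $A=W[x]$, the Frobenius lifts $x\mapsto x^p$ and $x\mapsto x^p+px$ give Witt lifts which send $x$ to $(x,0,\dots)$ and to $(x,x,\dots)$. The difference is not divisible by $p$, because $x$ is not a $p$-th power in $k[x]$.
\end{rem}

\section{A global comparison}

Fix a Witt lift $t$. We also write $t$ for its composite with $\Omega\to\MW A$. Let
$$Z=\{z\in\Omega: d\bar z=0\text{ in }\Omega^\bullet_{\bar A/k}\}.$$
List the monomial basis $\mu_1,\mu_2,\dots$ of $\Omega$ in order of non-decreasing weight. Let $C$ be the $W$-span of those $\mu_j$ for which $d\bar\mu_j$ is not a $k$-linear combination of $d\bar\mu_1,\dots,d\bar\mu_{j-1}$. By construction,
\begin{equation}\label{eq:C}
C\cap Z=pC\qquad\text{and}\qquad\Omega_{\le w}\subset C+(Z\cap\Omega_{\le w}).
\end{equation}
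Extend $\tau$ to the $p$-adic completion $\widehat C$ and put
$$\Gamma=\Bigl\{\sum_{r\ge1}V^r\tau(b_r): b_r\in\widehat C\Bigr\}\subset\WO A.$$

\begin{lem}\label{lem:unique}
If $a\in\MW A$ and $\gamma\in\Gamma$ satisfy $t(a)=d\gamma$, then $a=0$ and $\gamma=0$.
\end{lem}

\begin{proof}
Write $\gamma=\sum V^r\tau(b_r)$. Reduction modulo $\Fil^1$ gives $\bar a=0$, so $p$ divides $a$. Suppose that $p$ divides $b_1,\dots,b_{r-1}$ in $\widehat C$. Applying $F^r$ to the equation, we find that
$$d\tau(b_r)+\sum_{j>r}dV^{j-r}\tau(b_j)\in p\,\WO A .$$
Hence $d\bar b_r=0$, and $p$ divides $b_r$ by \eqref{eq:C}. So $p$ divides $a$ and all the $b_r$. As $\WO A$ has no $p$-torsion, we may divide the equation by $p$ and repeat. The claim follows, since $\MW A$ and $\widehat C$ are $p$-adically separated.
\end{proof}

\begin{lem}\label{lem:exist}
Every $\omega\in\WD A$ can be written as $t(a)+\gamma+d\eta$ with $a\in\MW A$, $\gamma\in\Gamma$ and $\eta\in\WD A$.
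\end{lem}

\begin{proof}
We use successive approximation, with remainders in the groups
$$R(n,w)=\sum_{j\ge1}E(n+j,\,w+cj).$$

\emph{Step 1.} There are constants $c,e>0$ such that, for all $w$ and all $a\in\Omega_{\le w}$,
\begin{align}
\tau(a)&\equiv t(a)&&\bmod R(0,w),\label{eq:t}\\
\tau(a)&\equiv\tau(b)+F\tau(a')+d\tau(a'')&&\bmod R(0,w),\label{eq:cartier}
\end{align}
with suitable $b\in C$, $a'\in\Omega_{\le w/p+e}$ and $a''\in\Omega_{\le w+e}$.

By Lemma~\ref{lem:small}, it is enough to write both errors as sums of terms $\tau(\alpha)\pi$, where $\alpha\in\Omega_{\le w}$ and $\pi$ is a non-empty product of elements of a fixed finite set $S\subset J$. For \eqref{eq:t}, put $t(x_i)-[x_i]$ and their differentials into $S$ and multiply out.

For \eqref{eq:cartier}, let $F$ be the ring endomorphism of $\Omega$ given by the Frobenius of $W$, by $x_i\mapsto x_i^p$ and by $dx_i\mapsto x_i^{p-1}dx_i$. It satisfies $\tau F=F\tau$ and $dF=pFd$. So $Z$ is a submodule of $\Omega$ over the noetherian ring $F(P)=W[x_1^p,\dots,x_N^p]$, over which $\Omega$ is finite. Choose finitely many $z_j\in Z$ whose components of highest weight generate the same $F(P)$-module as those of all elements of $Z$. By \eqref{eq:C} and induction on the weight,
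$$a=b+\sum_jF(q_j)z_j\qquad\text{with }b\in C\text{ and }q_j\in P\cap\Omega_{\le w/p}.$$
The map $\bar\alpha\mapsto\overline{F\alpha}$ is the inverse Cartier operator, which maps $\Omega^\bullet_{\bar A/k}$ onto its cohomology \cite[Thm.~7.2]{katz}. We can therefore fix expressions $z_j=Fa_j'+da_j''+\kappa_j$ with $\bar\kappa_j=0$. Then
$$F(q_j)z_j=F(q_ja'_j)+d\bigl(F(q_j)a_j''\bigr)-F(dq_j)\cdot pa_j''+F(q_j)\cdot\kappa_j .$$
Here $F(dq_j)$ and $F(q_j)$ lie in $\Omega_{\le w}$. So we add $\tau(pa''_j)$ and $\tau(\kappa_j)$ to $S$, and let $e$ bound the weights of the $a_j'$ and $a_j''$.

\emph{Step 2.} Put $\Gamma_n=\sum_{r=1}^np^{n-r}V^r\tau(C)$. For all $n$ and $w$, with $w'=w+2e$, we have
\begin{equation}\label{eq:step}
E(n,w)\subset p^nt(\Omega_{\le w'})+\Gamma_n+dE(n,w')+R(n,w').
\end{equation}

We show by induction on $r\le n$ that the right-hand side contains $p^{n-r}V^r\tau(a)$ for all $a\in\Omega_{\le p^rw+2e}$. By \eqref{eq:gr}, the case $r=n$ gives \eqref{eq:step}. Note that $p^{n-r}V^r$ maps $R(0,p^rw+2e)$ into $R(n,w')$. The case $r=0$ thus follows from \eqref{eq:t}. For $r\ge1$, \eqref{eq:cartier} gives
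$$p^{n-r}V^r\tau(a)\equiv p^{n-r}V^r\tau(b)+p^{n-r+1}V^{r-1}\tau(a')+d\bigl(p^nV^r\tau(a'')\bigr)$$
modulo $R(n,w')$. The first term lies in $\Gamma_n$. The induction hypothesis covers the second, since $(p^rw+2e)/p+e\le p^{r-1}w+2e$. The third lies in $dE(n,w')$, since $(p^rw+3e)/p^r\le w'$.

\emph{Step 3.} Put $X_n=\sum_{j\ge n}E(j,c'(j+1))$, where $c'\ge c+2e$ is so large that $\omega\in X_0$. Then $R(n,c'(n+1)+2e)\subset X_{n+1}$, and \eqref{eq:step} yields
$$X_n\subset p^nt(\Omega_{\le c'(n+2)})+\Gamma_n+dE\bigl(n,c'(n+2)\bigr)+X_{n+1}.$$
Applying this for $n=0,1,2,\dots$, we obtain $\omega=\sum_n(p^nt(a_n)+\gamma_n+d\eta_n)$. Now $\sum p^na_n\in\MW A$ by \eqref{eq:mw}, and $\sum\eta_n\in\WD A$ by \eqref{eq:def}. Finally, if $\gamma_n=\sum_{r=1}^np^{n-r}V^r\tau(b_{n,r})$, then
$$\sum_n\gamma_n=\sum_{r\ge1}V^r\tau\Bigl(\sum_{n\ge r}p^{n-r}b_{n,r}\Bigr),$$
which belongs to $\Gamma$.
\end{proof}

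\begin{thm}\label{thm:qis}
For every Witt lift $t$, the map $t\colon\MW A\to\WD A$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Write $\omega\in\WD A$ as $t(a)+\gamma+d\eta$ by Lemma~\ref{lem:exist}, so that $d\omega=t(da)+d\gamma$. If $d\omega=0$, then Lemma~\ref{lem:unique} gives $da=0$ and $\gamma=0$. Hence $t$ is surjective on cohomology. If $d\omega=t(b)$, then the same lemma gives $b=da$. Hence $t$ is injective on cohomology.
\end{proof}

\begin{proof}[Proof of the main theorem]
We saw in Section~2 that Witt lifts exist. By Proposition~\ref{prop:homotopy} they all induce the same map on cohomology, and by Theorem~\ref{thm:qis} this map is bijective. Let $\varphi\colon A^\dagger\to B^\dagger$ lift $\bar\varphi\colon\bar A\to\bar B$, and choose Witt lifts $t_A$ and $t_B$. The homomorphisms $t_B\circ\varphi$ and $W^\dagger(\bar\varphi)\circ t_A$ induce the same map to $\bar B$, so Proposition~\ref{prop:homotopy} gives
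$$H^i(\varphi)=H^i(t_B)^{-1}\circ H^i(W^\dagger\Omega^\bullet_{\bar\varphi})\circ H^i(t_A).$$
The right-hand side depends only on $\bar\varphi$, respects composition, and is an isomorphism when $\bar\varphi$ is the identity. This proves (a). The same formula is the functoriality asserted in (b).
\end{proof}

\begin{rem}
The argument also gives a splitting for every smooth affine variety. Put $\Gamma^\dagger=\Gamma\cap\WD A$. The element $\gamma$ of Lemma~\ref{lem:exist} lies in $\Gamma^\dagger$, because the other terms are overconvergent. Applying that lemma again to $\eta$, we get
$$\WD A=t(\MW A)\oplus\Gamma^\dagger\oplus d\Gamma^\dagger .$$
By Lemma~\ref{lem:unique} the sum is direct, and both $t$ and $d|_{\Gamma^\dagger}$ are injective. So $t$ is a chain homotopy equivalence.
\end{rem}

\end{document}
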